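# A Wronskian proof of the elliptic second main theorem

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $M$ be an elliptic projective plane, that is, $P^2(\mathbf C)$ with an elliptic structure $E$ tamed by a normalized symplectic form $\omega$. The first example is an almost complex structure tamed by the Fubini–Study form. Building on Gromov [5], Sikorav [12] and McKay [8] showed that the $E$-lines of $M$ form another elliptic projective plane $M'$, in which $E$-curves have dual curves.

Take $q$ lines $l_i$ in general position (distinct, no three concurrent). Let $f:\mathbf C\to M$ be an $E$-entire curve of infinite area which is nonlinear (not contained in a line). With $D_t=\{|z|<t\}$, set
$$T(r)=\int_1^r\int_{D_t}f^*\omega\,\frac{dt}t,\qquad N_i^{[2]}(r)=\int_1^r n_i^{[2]}(t)\,\frac{dt}t .$$
Here a point $z\in D_t$ with $f(z)\in l_i$ contributes $2$ to $n_i^{[2]}(t)$ if $l_i$ is the tangent line of the curve at $z$, and $1$ otherwise.

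Duval [4] extended Cartan's second main theorem [2] to this setting, with an error term $o(T)$. This made quantitative the Borel theorem of Saleur [11]. We give a simpler proof, which also yields an explicit error term.

**Second main theorem.** *We have*
$$(q-3)\,T(r)\le\sum N_i^{[2]}(r)+O\Big(\sqrt{T(r)\log (rT(r))}\Big)\ \Vert .$$

The sign $\Vert$ means: for large $r$ outside a set of finite Lebesgue measure. Infinite area gives $\log r=o(T)$, so the error is $o(T)$ and Duval's statement follows. We also recover his strong form with ramification terms (§5).

The proof in [4], the only one we know of, follows Ahlfors [1]. It builds a nonlinear almost complex structure on the total space of a tautological bundle and computes it in coordinates. It then establishes two Poincaré–Lelong formulas, computes the Ricci forms of two singular metrics, and controls the growth of each metric separately. The truncation comes from the local theory of singular $E$-curves. (Huynh and Chen [6] have since applied Duval's Poincaré–Lelong formula to Brody curves.)

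We follow Cartan instead. Let $F$ be the lift of $f$ to the incidence variety. The derivative of $f$, the derivative of its dual, and a suitable equation of a line along $f$ all satisfy the same inequality
$$|\bar\partial s|\le C\,|dF|\,|s|.$$
For any such section, one integration by parts gives both Jensen's formula and the lemma on the logarithmic derivative. The theorem follows by bounding a Wronskian by three logarithmic derivatives, and the truncation follows from their local integrability. The auxiliary almost complex structures, the computations in coordinates, the Ricci forms and the singularity theory are no longer needed.

Several ideas are borrowed. From [4] we keep the incidence variety, the Plücker relations and the control of errors by a boundary length. The correction $\nu$ of §4 is a form of Duval's Lipschitz complex structure on the normal bundle of a line. The weight $1/\log^2$ of §2 is classical (see [10]) and also appears in [4]. Inequality (10) is the elliptic version of an estimate of Ahlfors (see [7] for the holomorphic case). Deducing a $\bar\partial$-inequality from a structure equation, as in §3, is a familiar moving frame argument (compare [3], [8]).

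After recalling the geometry in §1, we do all the analysis in §2. We apply it to derivatives in §3 and to lines in §4, and conclude in §5. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to positive factors independent of $z$ and $r$. A prime refers to duality, never to a derivative.

## 1. Elliptic projective planes

Paragraphs a), b) and c) recall results of Sikorav [12, §§1–4] (see also [8]). They are the only facts about elliptic structures that we use.

**a) Elliptic structures.** The structure $E$ is a smooth bundle of spheres $E_m$ in the Grassmannians of oriented $2$-planes of $T_mM$, and $\omega$ is positive on its planes. Each plane $P\in E_m$ and its quotient $Q=T_mM/P$ carry complex structures, compatible with the orientations and smooth in $P$. Inside the tangent space $\mathrm{Hom}_{\mathbf R}(P,Q)$ of the Grassmannian we have
$$T_PE_m=\mathrm{Hom}_{\mathbf C}(P,Q).\tag1$$
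Distinct planes of $E_m$ are positively transverse.

An $E$-curve is a map from a Riemann surface whose differential at each point is a complex linear map into a plane of $E$. The lines are the $E$-curves of degree $1$. They are embedded spheres of self-intersection $1$ and $\omega$-area $1$.

**b) Duality.** Each plane of $E$ is tangent to exactly one line. This identifies $E$ with the incidence variety $I=\{(m,l)\mid m\in l\}$. It is a compact submanifold of $M\times M'$, fibred in spheres by both projections $p$ and $p'$.

The dual $M'$ carries an elliptic structure $E'$ tamed by a normalized form $\omega'$. Its lines are the pencils $p'(p^{-1}(m))$, which we also denote by $m$. The dual of $M'$ is $M$, with the same incidence variety, so every statement has a dual one.

Thus $I$ carries complex line bundles $P$, $P'$, $Q$, whose fibres at $(m,l)$ are $T_ml$, $T_lm$, $T_mM/T_ml$. The map $dp'$ identifies the tangent bundle to the fibres of $p$ with $P'$, so that (1) reads $P'\simeq\mathrm{Hom}_{\mathbf C}(P,Q)$.

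**c) Dual curves.** The curve $f$ has a tangent line $f'(z)$ at every point, critical or not. The map $f':\mathbf C\to M'$ is a nonlinear $E'$-entire curve whose dual is $f$, and $F=(f,f'):\mathbf C\to I$ is smooth. Hence
$$df=v\,dz,\qquad df'=v'\,dz,$$
where $v$ and $v'$ are smooth sections of $F^*P$ and $F^*P'$, not identically zero.

Give $P$ the metric $|\xi|^2=\omega(\xi,i\xi)$, do the same for $P'$, and put $\rho^2=|v|^2+|v'|^2$. Then
$$\rho^2\,dx\wedge dy=f^*\omega+f'^*\omega',\qquad |dF|\approx\rho .$$

**d) Plücker relations.** Omitting pull-backs, we have
$$c_1(P)=2[\omega]-[\omega'],\qquad c_1(P')=2[\omega']-[\omega].\tag2$$
Indeed $I$ is a sphere bundle over $M$, so $H_2(I,\mathbf R)$ is spanned by a fibre of $p$ and the lift $\tilde l=p'^{-1}(l)$ of a line. On $\tilde l$ the forms $\omega$ and $\omega'$ have integrals $1$ and $0$. There $P$ and $Q$ are the tangent and normal bundles of $l$, so $\deg P=2$ and $\deg P'=1-2=-1$. Both relations therefore hold on $\tilde l$, and by duality on the fibres of $p$.

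## 2. Value distribution

For a measure or a $2$-form $\alpha$ on $\mathbf C$, write
$$T_\alpha(r)=\int_1^r\int_{D_t}\alpha\,\frac{dt}t=\int g\,\alpha,\qquad g=\log^+\frac r{\max(1,|z|)} .$$
A function $\varphi$ is identified with $\varphi\,dx\wedge dy$. We denote by $\oint_r$, or simply $\oint$, the mean over $|z|=r$, and by $R$ the annulus $1<|z|<r$. Put
$$T'=T_{f'^*\omega'},\qquad U=T+T'=T_{\rho^2},\qquad S=\sqrt{U\log(rU)} .$$
Since $\log r=o(U)$, we have $\log(rU)=O(S)$ and $S=o(U)$.

**a) Calculus lemma.** A nondecreasing function $G\ge0$ satisfies $dG/dr\le(1+G)^2\ \Vert$, because $(1+G)^{-2}\,dG/dr$ is integrable. Let $\varphi\ge0$ be locally integrable, with $T_\varphi=O(U)\ \Vert$. Apply the remark to $T_\varphi$, then to $\int_{D_r}\varphi$, and use the concavity of the logarithm. This gives
$$\log^+\int_{D_r}\varphi=O(\log(rU))\ \Vert,\qquad \oint\log^+\varphi=O(\log(rU))\ \Vert.\tag3$$

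**b) Length.** We need a version of the integrated Ahlfors lemma (compare [9]):
$$L(r):=\int_R\frac\rho{|z|}=O(S)\ \Vert.\tag4$$
Take $\epsilon=(1+\int_{D_r}\rho^2)^{-1}$. By Cauchy–Schwarz,
$$L^2\le\int_R(g+\epsilon)\rho^2\cdot\int_R\frac1{(g+\epsilon)|z|^2}\le(U+1)\cdot2\pi\log\Big(1+\frac{\log r}\epsilon\Big).$$
Now (4) follows from (3) with $\varphi=\rho^2$.

**c) Quasiholomorphic sections.** Let $\Lambda$ be a hermitian line bundle on $I$, with a unitary connection $\nabla$ of Chern form $c$. Any closed real form in $c_1(\Lambda)$ can be taken for $c$. Note that $|F^*c|\lesssim\rho^2$.

We call a locally Lipschitz section $s\not\equiv0$ of $F^*\Lambda$ *quasiholomorphic* if the $(0,1)$-part of $\nabla s$ satisfies
$$|\bar\partial s|\lesssim\rho\,|s|\quad\text{almost everywhere.}$$

The similarity principle [13] describes such a section locally. In a unitary frame over a disc, $\nabla=d+i\alpha$ with $d\alpha=-2\pi F^*c$, and $s_{\bar z}=\beta s$ with $\beta$ bounded. The Cauchy transform $k$ of $\beta$ is continuous, lies in $W^{1,2}$ and solves $k_{\bar z}=\beta$. So $s=e^kh$ with $h$ holomorphic.

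It follows that the zeros of $s$ are isolated. Near any point $z_0$ we have $|s|\approx|z-z_0|^n$, where the *order* $n\ge0$ is the winding number of $s$ around $z_0$. It also follows that the logarithmic derivative
$$\lambda_s=\rho+\frac{|\nabla s|}{|s|}$$
is locally integrable.

Let $Z$ be the divisor of zeros of $s$, and $N_s=T_Z$. Write $\nabla s/s=du+i\eta$, with $u=\log|s|$ and $\eta$ real. Then
$$d\eta=2\pi(Z-F^*c),\qquad \eta=*du+O(\rho).\tag5$$
The first equality holds as currents, since locally $\eta=\alpha+d\,\mathrm{Im}\,k+d\arg h$. The second restates the bound on $\bar\partial s$ (with $*dx=dy$).

**Jensen formula.** *A quasiholomorphic section satisfies* $\ \oint\log|s|=N_s-T_{F^*c}+O(S)\ \Vert$.

**Lemma on the logarithmic derivative.** *If moreover $s$ is bounded, then* $\ \oint\log^+\lambda_s=O(S)\ \Vert$.

Both come from testing (5) against $g\psi$, with $\psi$ locally Lipschitz. As $dg=-d\log|z|$ on $R$ and $dg=0$ elsewhere, we get
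$$2\pi\int g\psi\,(Z-F^*c)=\int_R\psi\,d\log|z|\wedge\eta-\int g\,d\psi\wedge\eta.\tag6$$

**d) Proof of the Jensen formula.** Take $\psi=1$ and replace $\eta$ by $*du$, at the cost of $O(L)$. Integration along rays gives
$$\int_Rd\log|z|\wedge*du=2\pi\Big(\oint_ru-\oint_1u\Big).$$
We conclude by (4).

**e) Proof of the lemma.** Scale $s$ so that $u\le-1$, and take $\psi=(1/|u|-\epsilon)^+$. This function has values in $[0,1]$ and vanishes near the zeros of $s$. So (6) becomes
$$\int g\,d\psi\wedge\eta=\int_R\psi\,d\log|z|\wedge*du+O(U+L),$$
uniformly in $\epsilon$. We have $d\psi=du/u^2$ where $|u|<1/\epsilon$, and $d\psi=0$ almost everywhere else. Moreover (5) gives $du\wedge\eta\ge\frac12|du|^2-O(\rho^2)$.

Put $\varphi=|du|^2/u^2$ and let $\epsilon\to0$, using monotone convergence on the left and dominated convergence on the right. Since $du/|u|=-d\log|u|$ and $\log|u|\ge0$, we obtain
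$$\tfrac12T_\varphi\le2\pi\Big(\oint_1\log|u|-\oint_r\log|u|\Big)+O(U+L)\le O(U+L).$$
Thus $\varphi$ is locally integrable and $T_\varphi=O(U)\ \Vert$. The Jensen formula also gives $\oint|u|\le T_{F^*c}+O(S)=O(U)\ \Vert$.

Finally $\lambda_s\lesssim\rho+|u|\sqrt\varphi$ by (5). So (3) and concavity yield
$$\oint\log^+\lambda_s\le\oint\log^+\rho+\tfrac12\oint\log^+\varphi+\log\oint|u|+O(1)=O(\log(rU))\ \Vert .$$

## 3. Plücker estimates

**Derivatives.** *The sections $v$ and $v'$ are quasiholomorphic.*

**a) Proof.** Compose $dp$ with a smooth projection of $p^*TM$ onto $P$. This gives a $P$-valued $1$-form $\theta$ on $I$ with $F^*\theta=v\,dz$. Differentiating, we get
$$\bar\partial v\wedge dz=F^*d^\nabla\theta .$$
The form $\theta$ restricts to zero on each fibre of $p$, hence so does $d^\nabla\theta$. By compactness,
$$|d^\nabla\theta(X,Y)|\lesssim|dp(X)|\,|Y|+|X|\,|dp(Y)|.$$
Therefore $|\bar\partial v|\lesssim|df|\,|dF|\lesssim\rho|v|$. The case of $v'$ is dual.

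**b) Growth of the dual curve.** Put $N'=N_v$ and $N''=N_{v'}$. By (2), the Jensen formula reads
$$\oint\log|v|=N'-2T+T'+O(S)\ \Vert,\qquad \oint\log|v'|=N''-2T'+T+O(S)\ \Vert.\tag7$$
Since $|v|\le\rho$, the first mean is at most $O(S)\ \Vert$ by (3). So $T'\le2T+o(U)\ \Vert$, whence $U=O(T)\ \Vert$ and
$$S=O\big(\sqrt{T\log(rT)}\big)\ \Vert.\tag8$$

## 4. First main theorem

Fix Riemannian distances $d$ on $M$ and $d'$ on $M'$. For a line $l$, note that $d(f,l)$ is the distance to a line of $M$, while $d'(f',l)$ is the distance to a point of $M'$. Let $N_l$ be the counting function of the intersections of $f$ with $l$, with multiplicities.

**First main theorem.** *For each line $l$ there is a quasiholomorphic section $s_l$ with $|s_l|\approx d(f,l)$, whose orders are the intersection multiplicities of $f$ with $l$. We have*
$$\oint\log d(f,l)=N_l-T+O(S)\ \Vert,\tag9$$
*and $\lambda_l=\lambda_{s_l}$ satisfies almost everywhere*
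$$\frac{|v|\,d'(f',l)}{d(f,l)}\lesssim\lambda_l.\tag{10}$$

We start from a smooth equation of $l$ and correct it by a Beltrami coefficient.

**a) A smooth equation.** The normal bundle of $l$ is a complex line bundle by §1 a). Pull it back to a tubular neighbourhood of $l$. Its tautological section trivializes it off $l$, so we can extend it trivially to $M$.

We get a line bundle $\Lambda$ on $M$ and a smooth section $w$ with $|w|\approx d(\cdot,l)$. At $m\in l$, the derivative $\nabla w$ is the projection $T_mM\to T_mM/T_ml=\Lambda_m$. As $\Lambda$ has degree $1$ on $l$, we may take $\omega$ for its Chern form.

Pull $\Lambda$ and $w$ back to $I$. Split the restriction of $\nabla w$ to the plane $P$ into its complex linear and antilinear parts:
$$\nabla w|_P=A+B:\ P\to\Lambda .$$
Both $A$ and $B$ are smooth on $I$.

**b) The Beltrami coefficient.** On $H=p^{-1}(l)$, the map $A+B$ is the projection of $P$ to the normal space of $l$. It vanishes on $\tilde l$. On $H\setminus\tilde l$ it is an orientation preserving isomorphism by positive transversality, so $|B|<|A|$ there.

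At a point of $\tilde l$, the fibre $E_m$ is transverse to $\tilde l$ in $H$. The derivative of $A+B$ along $E_m$ is the inclusion $T_PE_m\subset\mathrm{Hom}_{\mathbf R}(P,Q)$, by the very definition of that inclusion. So (1) says that this derivative is invertible for $A$ and zero for $B$. If $\delta$ denotes the distance to $\tilde l$, we get on $H$
$$|A|\approx\delta,\qquad|B|\lesssim\delta^2,\qquad|\nabla B|\lesssim\delta,$$
derivatives being taken along $H$.

Hence the antilinear endomorphism $\nu=BA^{-1}$ of $\Lambda$ satisfies $|\nu|<1$, $|\nu|\lesssim\delta$ and $|\nabla\nu|\lesssim1$ on $H\setminus\tilde l$. Extended by $0$ on $\tilde l$, it is Lipschitz on $H$, and $\sup|\nu|<1$ by compactness. We extend it to $I$ with these two properties, using a tubular neighbourhood of $H$ and a cut-off function.

The section $B-\nu A$ is Lipschitz on $I$ and vanishes on $H$. As $|w|$ is comparable to the distance to $H$, this gives
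$$A+B=(1+\nu)A+O(|w|).$$

**c) End of the argument.** Along $F$, define
$$s=s_l=(1+\nu)^{-1}w .$$
It is locally Lipschitz, and $|s|\approx|w|\approx d(f,l)$ is bounded and not identically zero. The homotopy $1+t\nu$, $0\le t\le1$, shows that $s$ has the same winding numbers as $w\circ f$. These are the intersection multiplicities.

Differentiate $w=(1+\nu)s$. Since $df$ takes its values in $P$, we find
$$(1+\nu)\nabla s+(\nabla\nu)s=(A+B)\,df=(1+\nu)A\,df+O(\rho|s|).$$
Along $F$ we have $|\nabla\nu|\lesssim\rho$, so
$$\nabla s=Av\,dz+O(\rho|s|).$$
Thus $s$ is quasiholomorphic, and (9) is its Jensen formula.

The same equality gives $(|A|+|w|)\,|v|\lesssim\lambda_l\,|s|$. Since $A$ is Lipschitz and $|A|\approx\delta$ on $H$, we have $\delta\lesssim|A|+|w|$ on all of $I$. Finally $d'(f',l)\lesssim\delta\circ F$, because $p'$ maps $\tilde l$ to the point $l$. This proves (10).

## 5. Second main theorem

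Write $N_i=N_{l_i}$. We first prove the version with ramification terms.

**Second main theorem (strong form).** *We have* $\ 2N'+N''+(q-3)T\le\sum N_i+O(S)\ \Vert$.

By (9), $N_l\le T+O(S)\ \Vert$ for every line $l$. Adding lines to the configuration, we may therefore assume $q\ge2$.

**a) Points.** A point $a$ of $M$ is a line of $M'$. The dual of §4 provides a bounded quasiholomorphic section $s_a$ with $|s_a|\approx d'(f',a)$, whose logarithmic derivative $\lambda_a$ satisfies the first inequality below. If $a\in l$, the point $l$ of $M'$ lies on the line $a$, so $d'(f',a)\le d'(f',l)$, and (10) gives the second:
$$\frac{|v'|\,d(f,a)}{d'(f',a)}\lesssim\lambda_a,\qquad \frac{|v|\,d'(f',a)}{d(f,l)}\lesssim\lambda_l.\tag{11}$$

**b) The Wronskian.** The role of Cartan's Wronskian is played by $|v|^2|v'|$. Put
$$W=\frac{|v|^2\,|v'|}{\prod d(f,l_i)} .$$
By (7) and (9),
$$\oint\log W=2N'+N''+(q-3)T-\sum N_i+O(S)\ \Vert.\tag{12}$$

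Mark two distinct points on each $l_i$. Let $\lambda$ be the sum of the functions $\lambda_{l_i}$ and of the functions $\lambda_a$ for the marked points. We claim that $W\lesssim\lambda^3$ almost everywhere.

Given $z$, let $l$ and $l^*$ be the two lines of the configuration closest to $f(z)$. By general position and compactness, the distances from $f(z)$ to the other lines are bounded below. The point $f'(z)$ cannot be close to both $l$ and $l^*$, so we may assume $d'(f',l)\gtrsim1$. Likewise one of the two marked points $a$ of $l^*$ satisfies $d(f,a)\gtrsim1$. Then (10) and the product of the two inequalities (11) give
$$W\lesssim\frac{|v|}{d(f,l)}\cdot\frac{|v|\,|v'|}{d(f,l^*)}\lesssim\lambda_l\cdot\lambda_{l^*}\lambda_a\le\lambda^3 .$$

The lemma on the logarithmic derivative now yields $\oint\log W\le O(S)\ \Vert$. Together with (12), this is the strong form.

**c) Truncation.** Fix $z_0$, and let $\mu'$, $\mu''$, $n_l$, $n_a$ be the orders at $z_0$ of $v$, $v'$, $s_l$, $s_a$. Logarithmic derivatives are locally integrable. So if one of them dominates $|z-z_0|^n$ near $z_0$, with $n$ an integer, then $n\ge-1$.

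Let $l$ be a line through $f(z_0)$. If $l\ne f'(z_0)$, this remark applied to (10) gives
$$n_l\le\mu'+1 .$$
If $l=f'(z_0)$, choose $a\in l$ different from $f(z_0)$. The two inequalities (11) give $n_a\le\mu''+1$ and $n_l\le\mu'+n_a+1$, so
$$n_l\le\mu'+\mu''+2 .$$

At most two of the $l_i$ pass through $f(z_0)$, and at most one of them is the tangent line. Hence $\sum n_{l_i}-2\mu'-\mu''$ is at most the contribution of $z_0$ to $\sum n_i^{[2]}$. Summing over $z_0$ with the weight $g(z_0)$, we obtain
$$\sum N_i-2N'-N''\le\sum N_i^{[2]} .$$
With the strong form and (8), this proves the theorem of the introduction. $\square$
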